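\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\dred}{d_{\mathsf R}}
\newcommand{\dblue}{d_{\mathsf B}}
\newcommand{\typeC}{\mathsf{C}}
\newcommand{\typeO}{\mathsf{O}}
\newcommand{\Topt}{\mathsf{T}(n,\Delta,y)}

\title{On the Role of the Degree in Distributed Degree Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider coloring the edges of a graph of maximum degree $\Delta$ red and blue so that every node of degree $\Delta$ has $y$ or $y+1$ red edges. Brandt, Kuhn, and Parsaeian solved this problem for every $y$ in $\widetilde O(\Delta)\cdot\log\log n$ randomized \LOCAL{} rounds. We show that in simple graphs, a large degree makes the problem easier. Let $k=\min\{y,\Delta-1-y\}\ge1$.
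\begin{itemize}
\item If $\Delta\ge\poly\log n$, the problem can be solved in $O(1+\log^*n-\log^*k)$ rounds. In particular, regular graphs of such degree have balanced splittings and orientations of discrepancy at most $2$ that can be computed in a \emph{constant} number of rounds. For arbitrary $\Delta$, $\poly\log\log n$ rounds suffice.
\item On trees, we determine the randomized complexity for all $n$, $\Delta$, and $y$. It is
\[
\Theta\big(\min\{\log_\Delta n,\ 1+\log_\Delta\log n+\log^*n-\log^*k\}\big).
\]
\end{itemize}
The lower bound also shows that the first result is optimal for every $y$ when $\Delta\le n^{1/\log^*n}$.
\end{abstract}

\section{Introduction and Related Work}\label{sec:intro}

A degree splitting divides the edges of a graph into two classes so that each node sees a prescribed share of both. The classes are either two colors or the two directions of an orientation. Splittings are a basic tool for distributed matching and edge coloring \cite{HKP01,GS17,GHK20}. They are also among the simplest problems for which randomness gives an exponential speedup in the \LOCAL{} model.

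\subparagraph{Bounded-Degree Graphs.}
The weakest form of splitting is sinkless orientation. For constant degree, its complexity is $\Theta(\log n)$ deterministically and $\Theta(\log\log n)$ with randomization \cite{BFH16,CKP19,GS17}. Ghaffari et al.\ \cite{GHK20} obtained the same bounds for splittings of constant discrepancy, where the discrepancy of a node is the difference between its degrees in the two classes.

Brandt, Kuhn, and Parsaeian \cite{BKP25} reduced the discrepancy of red-blue splittings to $1$ at nodes of odd degree and $2$ at nodes of even degree. They then treated arbitrary proportions. For $0\le y\le\Delta-1$, their problem $\Pi_\Delta(y)$ asks for a red-blue edge coloring in which every node of the maximum degree $\Delta$ has $y$ or $y+1$ red edges. In a regular graph, a solution is a $\{y,y+1\}$-factor, which exists by a theorem of Tutte \cite{Tutte78}. They solve $\Pi_\Delta(y)$ with $O(\log\Delta)$ balanced splittings, in $\widetilde O(\Delta)\cdot\log\log n$ randomized rounds.

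\subparagraph{Dependence on the Degree.}
These algorithms communicate along trails of length about $\Delta$, and so their running times are at least linear in $\Delta$. The fastest one we know for balanced splitting is due to Maus, Nolin, and Schager \cite{MNS26}. It achieves discrepancy $\eps d(v)+2$ in $O(\eps^{-1}\log n)$ deterministic or $O(\eps^{-1}10^{\log^*(1/\eps)}\log\log n)$ randomized rounds. Constant discrepancy corresponds to $\eps\approx1/\Delta$. They show that the factor $1/\eps$ is unavoidable in the mending radius, and they ask whether it is needed in general.

Algorithms based on the Lov\'asz Local Lemma (LLL) can avoid this factor, but their discrepancy is that of a random coloring, about $\sqrt{\Delta\log\Delta}$ \cite{FGH26}. The randomized lower bound for sinkless orientation is $\Omega(\log_\Delta\log n)$ \cite{BFH16}, which decreases with $\Delta$. This leaves the following question.

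\begin{center}
\fbox{\parbox{0.85\textwidth}{\centering How does the randomized complexity of $\Pi_\Delta(y)$ depend on $\Delta$ and on $y$?}}
\end{center}

\subsection{Our Contributions}\label{sec:contributions}

We answer the question completely for trees. For general simple graphs, we answer it for all degrees from $\poly\log n$ to $n^{1/\log^*n}$. In the statements below, $C$ is a sufficiently large absolute constant, and the algorithms are randomized and succeed with high probability.

\subparagraph{Balanced Degree Splitting.}
We use the formulation of \cite{BKP25}, which covers colorings and orientations together. Colors are assigned to half-edges. The two halves of an edge of type $\typeC$ must get the same color, and those of an edge of type $\typeO$ must get different colors. The numbers of red and blue half-edges at $v$ are $\dred(v)$ and $\dblue(v)$.

\begin{theorem}\label{thm:balanced}
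Fix $\alpha\in(0,1]$. Let $G$ be an $n$-node simple graph with edge types and maximum degree $\Delta\ge\log^Cn$. In $O(1)$ rounds, one can color the half-edges so that every node $v$ of degree $d(v)\ge\alpha\Delta$ satisfies
\[
\dred(v),\dblue(v)\in\Big[\frac{d(v)}2-1,\ \frac{d(v)}2+1\Big].
\]
If all edges have type $\typeC$, one can ensure $\dred(v)\in\{\lfloor d(v)/2\rfloor,\lfloor d(v)/2\rfloor+1\}$ at these nodes.
\end{theorem}

These are the guarantees of \cite[Theorem 1.1]{BKP25}. Our algorithm starts from a random coloring and spreads the error of each node over nearby nodes, where errors of opposite signs cancel. The cancellation is too weak for edges that lie on many $4$-cycles, so those edges are colored jointly in clusters of radius $2$. At the end, a sparse set of \emph{hubs} takes up the remaining errors.

\subparagraph{Arbitrary Red-Blue Splitting.}
The problems $\Pi_\Delta(0)$ and $\Pi_\Delta(\Delta-1)$ are trivial. From now on, let $1\le y\le\Delta-2$ and define
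\[
k:=\min\{y,\Delta-1-y\},\qquad \Topt:=1+\log_\Delta\log n+\log^*n-\log^*k .
\]

\begin{theorem}\label{thm:general}
On $n$-node simple graphs of maximum degree $\Delta\ge\log^Cn$, problem $\Pi_\Delta(y)$ can be solved in $O(1+\log^*n-\log^*k)$ rounds. For arbitrary $\Delta$, it can be solved on simple graphs in $\poly\log\log n$ rounds.
\end{theorem}

The first bound is $O(\log^*n)$ for all $y$. It is constant as soon as $k$ is at least some fixed iterated logarithm of $n$. For small $k$, we first split a random subgraph of degree $\poly(k)$. The few nodes that then lack red edges collect them from their neighbors. Their density falls like the inverse of a tower function, as in the parallel balls-into-bins algorithms of Lenzen and Wattenhofer \cite{LW16}.

\subparagraph{Tight Bounds.}
On trees, the rare failures of this algorithm can be repaired quickly for every $\Delta$, and we prove a matching lower bound.

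\begin{theorem}\label{thm:trees}
On $n$-node trees of maximum degree $\Delta$, problem $\Pi_\Delta(y)$ can be solved in $O(\min\{\log_\Delta n,\Topt\})$ rounds.
\end{theorem}

\begin{theorem}\label{thm:lower}
Every algorithm that solves $\Pi_\Delta(y)$ with probability at least $1-1/n$ on $n$-node trees of maximum degree $\Delta$ needs $\Omega(\min\{\log_\Delta n,\Topt\})$ rounds.
\end{theorem}

All hidden constants are independent of $\Delta$ and $y$. The term $\log_\Delta\log n$ comes from the round elimination argument for sinkless orientation \cite{BFH16}. For the term $\log^*n-\log^*k$, we need a version of that argument whose loss does not depend on $\Delta$. This is similar in spirit to the matching lower bound of Khoury and Schild \cite{KS25}.

\begin{corollary}
The randomized complexity of $\Pi_\Delta(y)$ on trees is $\Theta(\min\{\log_\Delta n,\Topt\})$. On simple graphs with $\log^Cn\le\Delta\le n^{1/\log^*n}$, it is $\Theta(1+\log^*n-\log^*k)$.
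\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:general}--\ref{thm:lower}. In the second case, $\log_\Delta\log n\le1$ and $\log_\Delta n\ge\log^*n$.
\end{proof}

\subparagraph{Scope.}
The algorithms of \cite{BKP25} also handle multigraphs and give guarantees at nodes of every degree. Ours do not. Some restriction on the degrees is necessary in Theorem~\ref{thm:balanced}, because nodes of degree $3$ already force $\Omega(\log\log n)$ rounds. For general graphs of superconstant degree below $\log^Cn$, our upper and lower bounds do not match.

\section{Model and Definitions}\label{sec:model}

\subparagraph{Notation.}
All graphs are simple. We write $u\sim v$ for adjacency and $G^r$ for the graph that joins nodes at distance at most $r$ in $G$. A node of degree $\Delta$ is \emph{full}. Exchanging the colors turns $\Pi_\Delta(y)$ into $\Pi_\Delta(\Delta-1-y)$. We therefore assume that $k=y\le(\Delta-1)/2$.

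\subparagraph{Communication Model.}
In the \LOCAL{} model \cite{Linial92}, nodes exchange messages of unbounded size with their neighbors in synchronous rounds, and local computation is free. Nodes know $n$ and $\Delta$. They have private random bits and distinct IDs from a range of polynomial size at least $n^3$. We charge every algorithm at least one round, and we assume that $n$ is sufficiently large.

\subparagraph{Basic Tools.}
Besides Chernoff and Hoeffding bounds, we use the following consequence of Bernstein's inequality. If $\xi_1,\xi_2,\dots$ are independent with mean zero, $|\xi_i|\le a$, and total variance at most $V$, then for $\Lambda\ge2$,
\begin{equation}\label{eq:bernstein}
\Pr\Big(\Big|\sum_i\xi_i\Big|>\Lambda(\sqrt V+a)\Big)\le2e^{-\Lambda/2}.
\end{equation}
We also need the main result on the Gram--Schmidt walk, rescaled to $\{0,1\}$-values, and a distributed LLL algorithm.

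\begin{lemma}[Bansal, Dadush, Garg, and Lovett \cite{BDGL19}]\label{lem:gs}
There is an absolute constant $C_0$ with the following property. For all vectors $b_1,\dots,b_m$ of Euclidean norm at most $\sqrt2$ and all $x\in[0,1]^m$, there is a distribution on $z\in\{0,1\}^m$ such that for every vector $u$,
\[
\E\exp\Big\langle u,\sum_i(z_i-x_i)b_i\Big\rangle\le\exp\big(C_0\|u\|_2^2\big).
\]
\end{lemma}

\begin{lemma}[Flin, Ghaffari, Halld\'orsson, Maus, and Nolin \cite{FGH26}]\label{lem:lll}
Consider $n$ events over independent variables. Suppose that each has probability at most $q$ and shares variables with at most $D\ge2$ others, where $qD^{1000}<1$. Then an assignment that avoids all events can be found with high probability in $\poly\log\log n$ rounds on the dependency graph.
\end{lemma}

\subparagraph{Padding.}
Let $H$ have maximum degree at most $d$, and let $P$ be a set of its nodes. To \emph{pad $P$ to degree $d$}, take $2d$ copies of $H$ and, for each $v\in P$, place a $(d-d_H(v))$-regular simple graph on the $2d$ copies of $v$. New edges have type $\typeC$. The result is simple, the copies of nodes in $P$ have degree $d$, and no other node gains an edge. Each node can simulate its own copies without overhead. Padding also lets us turn global success probabilities into local ones.

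\begin{lemma}\label{lem:local}
Consider an algorithm that does not use the number of nodes and whose success at a node is determined by the $t$-hop neighborhood of that node. Suppose that on every $N$-node graph with degrees in $[d',d]$, where $d\ge2$, it succeeds at all nodes with probability at least $1-N\phi$. Let $v$ be a node of an arbitrary graph such that all nodes within distance $t+1$ of $v$ have degrees in $[d',d]$. Then the algorithm succeeds at $v$ with probability at least $1-2d^{t+3}\phi$.
\end{lemma}
\begin{proof}
Take the subgraph induced by the ball of radius $t+1$ around $v$, and pad the nodes at distance $t+1$ to degree $d$. The result has at most $2d^{t+3}$ nodes, its degrees lie in $[d',d]$, and the $t$-hop neighborhood of $v$ is unchanged.
\end{proof}

\section{Balanced Degree Splitting in Constant Time}\label{sec:balanced}

We prove Theorem~\ref{thm:balanced} in a form that allows other proportions than one half. Throughout the section, we use the following setting.
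\begin{itemize}
\item $G=(V,E)$ has $N$ nodes and degrees in $[\alpha d,d]$. Hidden constants may depend on $\alpha$.
\item The desired fraction of red half-edges is $p\in(0,2/3]$. If some edge has type $\typeO$, then $p=1/2$.
\item $\Lambda$ exceeds a sufficiently large constant and satisfies $\Lambda^{100}\le pd\le2\Lambda^{100}$. In particular, $d\ge\Lambda^{100}$.
\end{itemize}
An event is \emph{likely} if it fails with probability $e^{-\Omega(\Lambda)}$. We use $O(Nd)$ likely events. Each step uses fresh random bits and is analyzed assuming the likely events of earlier steps. If one of these fails and an instruction cannot be carried out, the node concerned acts arbitrarily. The algorithms do not use $N$.

Fix a first endpoint for every edge. A coloring is a vector $z\in\{0,1\}^E$, where $z_e=1$ means that the first half of $e$ is red. Let $s(v,e)=-1$ if $e$ has type $\typeO$ and $v$ is its second endpoint, and let $s(v,e)=1$ otherwise. For $f\in\mathbb R^E$, put $(\partial f)_v=\sum_{e\ni v}s(v,e)f_e$. Writing $p$ also for the constant vector, we have
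\begin{equation}\label{eq:reddegree}
\dred(v)=p\,d(v)+(\partial(z-p))_v .
\end{equation}

Rounding the constant vector $p$ independently would give variance $\Theta(\Lambda^{100})$ at each node. We first find a fractional coloring with almost the same degrees and much smaller variance.

\begin{lemma}\label{lem:variance}
In $O(1)$ rounds, one can compute $x\in[0,1]^E$ such that with probability $1-Nd\,e^{-\Omega(\Lambda)}$, every node $v$ satisfies
\[
|(\partial(x-p))_v|=O(\Lambda^{-3})\qquad\text{and}\qquad\sum_{e\ni v}x_e(1-x_e)=O(\Lambda^{60}).
\]
\end{lemma}
\begin{proof}
Let $c(v,w)$ be the number of common neighbors of $v$ and $w$. Call $v$ and $w$ \emph{close} if $c(v,w)\ge d/\Lambda^{16}$. Since
\begin{equation}\label{eq:codegree}
\sum_w c(v,w)\le d^2,
\end{equation}
each node is close to at most $d\Lambda^{16}$ nodes. An edge is \emph{dense} if one endpoint has at least $\alpha d/2$ neighbors that are close to the other endpoint. All other edges are \emph{sparse}. Let $\sigma_v$ be the number of sparse edges at $v$.

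\subparagraph{Coloring the Dense Edges.}
For a node $a$, let $K_a$ consist of its neighbors and the nodes close to it. This set lies within distance $2$ of $a$. Each dense edge is contained in $K_a$ for at least $\alpha d/2$ nodes $a$. Each node belongs to $K_a$ for at most $2d\Lambda^{16}$ nodes $a$.

Every node becomes a \emph{center} independently with probability $\Lambda/d$. For each dense edge, it is likely that the set of some center contains it. For each node, it is likely that it belongs to the sets of only $O(\Lambda^{17})$ centers. Assign each dense edge to the center of smallest ID whose set contains it.

The centers independently color their edges using Lemma~\ref{lem:gs}, applied to the corresponding columns of $\partial$ and the fractional values $p$. Let $r'$ be the contribution of all dense edges to $\partial(z-p)$. The contribution of center $a$ is supported on $K_a$. Hence, for every $u\in\mathbb R^V$,
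\[
\E e^{\langle u,r'\rangle}\le\exp\Big(C_0\sum_{a\text{ center}}\ \sum_{v\in K_a}u_v^2\Big)\le\exp\big(O(\Lambda^{17})\|u\|_2^2\big).
\]
By the exponential Markov inequality, for each fixed $u$ it is likely that
\begin{equation}\label{eq:dense}
|\langle u,r'\rangle|\le\Lambda^9\|u\|_2 .
\end{equation}
In particular, it is likely that $|r'_v|\le\Lambda^9$.

\subparagraph{Coloring the Sparse Edges.}
For each sparse edge, set $z_e=1$ independently with probability $p$. Let $r''$ be the contribution of the sparse edges, so that $\partial(z-p)=r'+r''$. By \eqref{eq:bernstein}, it is likely that $|r''_v|=O(\Lambda^{51})$.

\subparagraph{Spreading the Errors.}
We build a correction $f\in\mathbb R^E$, starting from $0$. To \emph{move} an amount $a$ from $v$ to $w$ along $e=\{v,w\}$, add $-s(v,e)a$ to $f_e$. This subtracts $a$ from $(\partial f)_v$ and adds $\pm a$ to $(\partial f)_w$, where the sign depends only on $e$. We say that $\pm a$ \emph{arrives} at $w$. For every node $v$, we do the following.
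\begin{enumerate}
\item Move $r'_v$ in equal parts to the neighbors of $v$.
\item If $\sigma_v<d/\Lambda^8$, also move $r''_v$ in equal parts to the neighbors of $v$.
\item If $\sigma_v\ge d/\Lambda^8$, move $r''_v$ in equal parts along the sparse edges $\{v,u\}$. Then move the amount that arrives at $u$ in equal parts to those neighbors of $u$ that are not close to $v$. There are at least $\alpha d/2$ of them, because $\{v,u\}$ is sparse.
\end{enumerate}
An edge carries $O(1)$ first hops, each of size $O(\Lambda^{59}/d)$. It carries at most $2d$ second hops, each of size $O(\Lambda^{59}/d^2)$. Therefore
\begin{equation}\label{eq:load}
|f_e|=O(\Lambda^{59}/d).
\end{equation}

The remaining error $(\partial(z+f-p))_w$ is the sum of the amounts whose route ends at $w$. The part that comes from $r'$ is $\langle u,r'\rangle$ for a fixed vector $u$ with at most $d$ nonzero entries, each of size $O(1/d)$. By \eqref{eq:dense}, this part is likely to be $O(\Lambda^9/\sqrt d)=O(\Lambda^{-41})$.

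The part that comes from $r''$ is $\sum_vQ_vr''_v$, where the coefficients $Q_v$ depend only on the graph and on $w$. We claim that
\begin{equation}\label{eq:coefficients}
\sum_v\sigma_vQ_v^2=O(\Lambda^{-8}).
\end{equation}
At most $d$ nodes reach $w$ by rule 2. Each has $\sigma_v<d/\Lambda^8$ and $|Q_v|=O(1/d)$, so together they contribute $O(\Lambda^{-8})$. If $v$ reaches $w$ by rule 3, then $c(v,w)<d/\Lambda^{16}$ and $|Q_v|\le2c(v,w)/(\alpha d\sigma_v)$. Hence
\[
\sigma_vQ_v^2\le\frac{4c(v,w)}{\alpha^2d^2}\cdot\frac{c(v,w)}{\sigma_v}\le\frac{4c(v,w)}{\alpha^2d^2}\cdot\Lambda^{-8}.
\]
Summing over $v$ and using \eqref{eq:codegree} proves \eqref{eq:coefficients}.

Now write $\sum_vQ_vr''_v=\sum_{e\text{ sparse}}a_e(z_e-p)$, where $|a_{\{u,v\}}|\le|Q_u|+|Q_v|$. Then $\sum_ea_e^2\le2\sum_v\sigma_vQ_v^2=O(\Lambda^{-8})$. By \eqref{eq:bernstein}, this part is likely to be $O(\Lambda^{-3})$. We conclude that $|(\partial(z+f-p))_w|=O(\Lambda^{-3})$.

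\subparagraph{Returning to the Unit Interval.}
Let $\theta=\Lambda^{-40}$ and $x=(1-\theta)(z+f)+\theta p$. Since $\theta p\ge\Lambda^{60}/d$, the bound \eqref{eq:load} gives $|f_e|\le\theta p/2$. Thus $0\le x_e\le1-\theta+3\theta p/2\le1$. The first claim of the lemma follows from $x-p=(1-\theta)(z+f-p)$.

For the second claim, note that $x_e(1-x_e)\le|x_e-z_e|\le\theta(z_e+2p)$. Moreover, $\sum_{e\ni v}z_e=O(pd)$. This is trivial if $p=1/2$, and otherwise the sum equals $p\,d(v)+r'_v+r''_v$. So $\sum_{e\ni v}x_e(1-x_e)=O(\theta pd)=O(\Lambda^{60})$.
\end{proof}

We next show that all red degrees can be rounded at once, almost as if the nodes did not interact.

\begin{lemma}\label{lem:rounding}
Suppose that every node $v$ has a target $\tau_v$ with $|\tau_v-p\,d(v)|\le\Lambda^{-3}$. Let the variables $U_v$ be independent and uniform in $[0,1)$, and put
\[
I_v=\big\{\lfloor\tau_v+U_v-1/\Lambda\rfloor,\ \lfloor\tau_v+U_v+1/\Lambda\rfloor\big\}.
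\]
In $O(1)$ rounds, one can compute a coloring such that with probability $1-Nd\,e^{-\Omega(\Lambda)}$, we have $\dred(v)\in I_v$ for all $v$.
\end{lemma}
\begin{proof}
The set $I_v$ consists of two consecutive integers with probability $2/\Lambda$, and of one integer otherwise. Its midpoint has expectation $\tau_v$. We reveal the variables $U_v$ only when they are needed.

\subparagraph{Choosing Hubs.}
Every node becomes a \emph{hub} independently with probability $\Lambda^{-60}$. Let $m_v$ be the number of hubs adjacent to $v$. Since $d/\Lambda^{60}\ge\Lambda^{40}$, it is likely that
\begin{equation}\label{eq:hubs}
m_v=\Theta(d/\Lambda^{60}),\qquad\text{and hence}\qquad p\,m_v=\Theta(\Lambda^{40}).
\end{equation}
The graph $G'$ induced by the non-hubs then has degrees in $[\alpha d/2,d]$.

\subparagraph{Coloring the Edges Between Non-Hubs.}
Apply Lemma~\ref{lem:variance} to $G'$, with $\alpha/2$ in place of $\alpha$. Then set $z_e=1$ independently with probability $x_e$ for each edge of $G'$. Let $\rho=\partial(z-x)$, computed in $G'$. By \eqref{eq:bernstein}, it is likely that $|\rho_v|=O(\Lambda^{31})$. By \eqref{eq:reddegree}, the number $\ell_v$ of red half-edges of $v$ in $G'$ satisfies
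\begin{equation}\label{eq:need}
\tau_v-\ell_v=p\,m_v-\rho_v+\eta_v,\qquad\text{where }|\eta_v|=O(\Lambda^{-3}).
\end{equation}

For a hub $h$ and a non-hub neighbor $v$, let $\chi_{vh}$ be $1$ if $\{v,h\}$ has type $\typeC$ and $-1$ otherwise. In the rest of the proof, sums over $v$ range over the non-hub neighbors of $h$. The sum $\sum_v\chi_{vh}\rho_v/m_v$ is a linear form in the variables $z_e-x_e$ with coefficients $O(\Lambda^{60}/d)$. It involves only edges incident to neighbors of $h$. Its variance is therefore $O(\Lambda^{120}/d^2)\cdot d\cdot O(\Lambda^{60})=O(\Lambda^{80})$. So it is likely that
\begin{equation}\label{eq:hubsum}
\Big|\sum_v\chi_{vh}\rho_v/m_v\Big|=O(\Lambda^{41}).
\end{equation}
We now fix all random choices made so far.

\subparagraph{Handling the Non-Hubs.}
A non-hub $v$ reveals $U_v$ and sets $k_v=\min I_v-\ell_v$. By \eqref{eq:need}, we have $k_v=p\,m_v+O(\Lambda^{31})$. Together with \eqref{eq:hubs} and $p\le2/3$, this gives $0\le k_v\le m_v-1$.

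Node $v$ orders its $m_v$ edges to hubs uniformly at random and colors its own half of the first $k_v$ of them red. If $|I_v|=2$, it declares the next edge \emph{optional} and leaves its color to the hub. It colors its own half of the remaining edges blue. Whatever the hubs do, we will have $\dred(v)\in I_v$.

\subparagraph{Handling the Hubs.}
Give a half-edge the value $1$ if it is red, $0$ if it is blue, and $1/2$ if it is optional. The half of $\{v,h\}$ at $v$ has expected value $(\tau_v-\ell_v)/m_v$. By \eqref{eq:need}, the half at $h$ has expected value
\[
p+\chi_{vh}(\eta_v-\rho_v)/m_v .
\]
Here we use $p=1/2$ if the edge has type $\typeO$. Let $S_h$ be the sum of the values of these half-edges at $h$. By \eqref{eq:hubs} and \eqref{eq:hubsum},
\[
\E S_h=p(d(h)-m_h)+d\cdot O(\Lambda^{-3})\cdot O(\Lambda^{60}/d)+O(\Lambda^{41})=p\,d(h)+O(\Lambda^{57}).
\]
The terms of $S_h$ are chosen by distinct nodes, so they are independent. Their total variance is at most $\E S_h=O(\Lambda^{100})$. By \eqref{eq:bernstein}, it is likely that $S_h=p\,d(h)+O(\Lambda^{57})$.

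The edges $\{v,h\}$ are optional independently, each with probability $2/(\Lambda m_v)$. So it is also likely that the number $O_h$ of optional edges at $h$ is $\Omega(\Lambda^{59})$.

Color the edges between two hubs blue if they have type $\typeC$, and orient them by ID if they have type $\typeO$. This gives $h$ at most $2p\,m_h=O(\Lambda^{40})$ further red half-edges. By coloring its optional edges, $h$ can now reach every integer in an interval of length $O_h=\Omega(\Lambda^{59})$ whose midpoint is $p\,d(h)+O(\Lambda^{57})$. This interval contains $\min I_h$, and $h$ chooses that value. Each optional edge is incident to only one hub, so the choices do not conflict.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:balanced}}]
Pad the nodes of degree less than $\alpha\Delta$ to degree $\Delta$. Apply Lemma~\ref{lem:rounding} with $d=\Delta$, $\Lambda=(p\Delta)^{1/100}$, and $\tau_v=p\,d(v)$. For $p\ge1/2$ and $C\ge101$, it succeeds with high probability and gives
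\begin{equation}\label{eq:interval}
\lfloor p\,d(v)-1/\Lambda\rfloor\le\dred(v)\le\lceil p\,d(v)+1/\Lambda\rceil .
\end{equation}
The first claim follows with $p=1/2$. For the second, take $p=1/2+1/(4\Delta)$. Then $p\,d(v)-\lfloor d(v)/2\rfloor$ lies in $[\alpha/4,3/4]$, and $1/\Lambda\le\alpha/4$.
\end{proof}

If $y\ge\log^Cn$, the same argument applies with $p=(y+1/2)/\Delta$. Then \eqref{eq:interval} solves $\Pi_\Delta(y)$, and it puts $\dred(v)$ within $1$ of an integer nearest to $p\,d(v)$. So all nodes of degree at least $\alpha\Delta$ also meet the requirements of the more general problem $\Pi(y)$ of \cite{BKP25}.

\section{Arbitrary Unoriented Degree Splittings}\label{sec:arbitrary}

We next prove Theorem~\ref{thm:general}. All edges now have type $\typeC$. The failure probability in Lemma~\ref{lem:rounding} depends on $pd\approx y$, so small values of $y$ need more work. Fix a sufficiently large constant $y_0$ and then a sufficiently large constant $\Delta_0$, and assume that $\Delta\ge\Delta_0$. Let $Y=2^jy$, where $j\ge0$ is the smallest integer with $2^jy\ge y_0$. Call a node \emph{deficient} if $\dred(v)<y$.

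\begin{lemma}\label{lem:start}
Let $G$ be $\Delta$-regular with $N$ nodes, and let $y<\Delta^{1/100}$. In $O(1)$ rounds, one can compute a coloring with red degrees at most $y+1$ that has the following property with probability $1-N\exp(-\Delta^{\Omega(1)})$. Every node has at most $\Delta/Y^4$ deficient neighbors and at most $\Delta/20$ neighbors of red degree $y+1$.
\end{lemma}
\begin{proof}
Note that $Y\le\Delta^{1/100}$. Let $K=\lceil\sqrt\Delta\rceil$. Every node picks a uniformly random \emph{class} in $\{1,\dots,K\}$ and a uniformly random \emph{side} in $\{0,1\}$. With probability $1-N\exp(-\Delta^{\Omega(1)})$, every node has $(1\pm\Delta^{-1/5})\Delta/(2K)$ neighbors of each combination of class and side. We fix such a choice. The remaining steps run separately in each class, so the outcomes of different classes are independent.

\subparagraph{Splitting a Random Subgraph.}
Let $d=Y^6$. Consider the edges whose endpoints have the same class and different sides. Keep each of them independently with probability $(1-\frac1{2Y^2})\cdot2Kd/\Delta$, and call the resulting bipartite graph $H$. All other edges are blue.

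By a Chernoff bound, the degree of a node in $H$ lies outside $[d-d/Y^2,d]$ with probability $e^{-\Omega(Y^2)}$. This remains true if we condition on the presence of one incident edge. The expected number of paths of length $i$ in $H$ that start at a node $v$ is at most $d^i$. A union bound over paths now shows that, for any constant $r$, all nodes within distance $r$ of $v$ in $H$ have degrees in this range except with probability $Y^{O(1)}e^{-\Omega(Y^2)}$.

Run the algorithm of Lemma~\ref{lem:rounding} on $H$ with $\Lambda=Y^{1/100}$, $\tau_v=Y+1/\Lambda$, and $p=(Y+1/\Lambda)/d$. For degrees in the above range, $|\tau_v-p\,d_H(v)|\le2/Y\le\Lambda^{-3}$. Also, $I_v=\{Y\}$ with probability $1-2/\Lambda$, and otherwise $I_v=\{Y,Y+1\}$. By Lemma~\ref{lem:local}, except with probability $Y^{O(1)}e^{-\Omega(\Lambda)}\le Y^{-4}/4$, node $v$ has at most $d$ neighbors in $H$, and $\dred(u)\in I_u$ holds for $u=v$ and for each of these neighbors.

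\subparagraph{Halving.}
If $j>0$, then $j$, $Y$, and $d$ are bounded by constants. In this case we halve the red subgraph $j$ times by the usual trail method \cite{HKP01,GHK20}, with constants $\beta$ and $\ell$ chosen below.

Each node pairs up its red edges, leaving at most one unpaired, and then dissolves each pair independently with probability $\beta$. The remaining pairs link the red edges into trails. Closed trails have even length because $H$ is bipartite. Trails of length at most $2\ell$ are colored alternately, and longer trails become blue.

A node is \emph{disturbed} if one of its pairs is dissolved or one of its edges lies on a longer trail. A given edge lies on such a trail with probability at most $2(1-\beta)^\ell$. Choose $\beta$ small and then $\ell$ large. Given the event of the previous step, the probability that $v$ or one of its neighbors in $H$ is ever disturbed is then at most $Y^{-4}/4$. At an undisturbed node, red degree $2a$ becomes $a$, and red degree $2a+1$ becomes $a$ or $a+1$.

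\subparagraph{Counting Neighbors.}
Finally, every node with more than $y+1$ red edges colors all its edges blue. Except with probability $Y^{-4}/2$, neither $v$ nor any of its neighbors in $H$ does this, and $\dred(v)\in\{y,y+1\}$, with $\dred(v)=y$ if $I_v=\{Y\}$. Thus $v$ is deficient with probability at most $Y^{-4}/2$. It has red degree $y+1$ with probability at most $2/\Lambda+Y^{-4}\le1/40$.

The number of deficient neighbors of a node is a sum of $K$ independent terms, one per class, each in $[0,2\Delta/K]$. By Hoeffding's inequality, it exceeds $\Delta/Y^4$ with probability at most $\exp(-K/(8Y^8))=\exp(-\Delta^{\Omega(1)})$. The same argument bounds the number of neighbors of red degree $y+1$.
\end{proof}

Call a full node $v$ \emph{satisfied} if $\dred(v)\in\{y,y+1\}$ and at most $\Delta/10$ of its neighbors have more than $y$ red edges. The second condition will be used in Section~\ref{sec:trees}.

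\begin{lemma}\label{lem:main}
There is a constant $\gamma>0$ and an algorithm with $O(1+\log^*\Delta-\log^*y)$ rounds such that in every graph of maximum degree $\Delta\ge\Delta_0$, each full node is satisfied with probability at least $1-\exp(-\Delta^\gamma)$.
\end{lemma}
\begin{proof}
We give an algorithm that satisfies all nodes of an $N$-node $\Delta$-regular graph with probability $1-N\exp(-\Delta^{\Omega(1)})$ and does not use $N$. The lemma then follows by padding all nodes to degree $\Delta$, applying Lemma~\ref{lem:local}, and keeping the coloring of one copy. The factor $\Delta^{O(\log^*\Delta)}$ lost in Lemma~\ref{lem:local} is absorbed by the choice of $\gamma$ and $\Delta_0$.

If $y\ge\Delta^{1/100}$, apply Lemma~\ref{lem:rounding} with $d=\Delta$, $\Lambda=y^{1/100}$, $\tau_v=y+1/\Lambda$, and $p=\tau_v/\Delta$. The sets $I_v$ are independent, and they equal $\{y,y+1\}$ with probability $2/\Lambda\le1/20$ and $\{y\}$ otherwise. A Chernoff bound completes this case.

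If $y<\Delta^{1/100}$, start from the coloring of Lemma~\ref{lem:start}. Define
\[
a_0=Y^2,\qquad a_{i+1}=\min\{e^{a_i/64},\ \Delta^{1/4}\}.
\]
We run phases $i=0,1,\dots$, up to and including the first one with $a_i=\Delta^{1/4}$. As $a_0$ is large, we have $a_{i+2}\ge\min\{2^{a_i},\Delta^{1/4}\}$, so there are $O(1+\log^*\Delta-\log^*y)$ phases. The sequence increases, and it at least doubles in every step but the last. Hence $\sum_i2/a_i\le6/a_0\le1/20$. We maintain that at the start of phase $i$, every node has
\begin{enumerate}
\item[(a)] at most $\Delta/a_i^2$ deficient neighbors, and
\item[(b)] at most $\Delta/20+\sum_{i'<i}2\Delta/a_{i'}\le\Delta/10$ neighbors of red degree $y+1$.
\end{enumerate}

In phase $i$, each node of red degree exactly $y$ makes at most one \emph{offer}. Each deficient neighbor to which it has a blue edge receives this offer with probability $a_i/\Delta$. By (a), these probabilities sum to at most $1/a_i$. A deficient node colors offered edges red until its red degree is $y$ or it runs out of offers. No red degree exceeds $y+1$.

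Only nodes that make an offer can reach red degree $y+1$. By a Chernoff bound, a node has more than $2\Delta/a_i$ such neighbors with probability at most $e^{-\Delta/(3a_i)}$. This maintains (b).

By (a) and (b), a deficient node has at least $\Delta/2$ blue edges to nodes of red degree $y$. It therefore expects at least $a_i/2\ge2y$ offers, and it receives fewer than $y$ with probability at most $e^{-a_i/16}\le1/(2a_{i+1}^2)$. The offers form a balls-into-bins experiment, so these events are negatively associated and Chernoff bounds apply \cite{DR98}. Hence a node is left with more than $\Delta/a_{i+1}^2$ deficient neighbors with probability $e^{-\Omega(\Delta/a_{i+1}^2)}\le e^{-\Omega(\sqrt\Delta)}$. This maintains (a).

In the last phase, a node remains deficient with probability at most $\exp(-\Delta^{1/4}/16)$. A union bound over nodes and phases finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
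For $C\ge2/\gamma$, the first claim follows from Lemma~\ref{lem:main} and a union bound.

For the second claim, the algorithm of \cite{BKP25} takes $O(\log\log n)$ rounds if $\Delta<\Delta_0$. Otherwise, view the random choices of each node in Lemma~\ref{lem:main} as one variable. The event that a full node is not satisfied depends only on variables within distance $O(\log^*\Delta)$. The dependency degree is thus $D=\Delta^{O(\log^*\Delta)}$, and $\exp(-\Delta^\gamma)D^{1000}<1$. Lemma~\ref{lem:lll} finds choices that satisfy all full nodes. Simulating it on $G$ takes $O(\log^*\Delta)\cdot\poly\log\log n=\poly\log\log n$ rounds.
\end{proof}

\section{Degree Splitting in Trees}\label{sec:trees}

To prove Theorem~\ref{thm:trees}, we combine Lemma~\ref{lem:main} with a deterministic repair. Call a node \emph{bad} if it is full and not satisfied.

\begin{lemma}\label{lem:repair}
Let $T$ be a tree of maximum degree $\Delta\ge\Delta_0$ with a red-blue edge coloring, and let $X$ be the set of bad nodes. If every component of $T^6[X]$ has at most $m$ nodes, then $\Pi_\Delta(y)$ can be solved deterministically in $O(1+\log_\Delta m)$ rounds.
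\end{lemma}
\begin{proof}
Color blue all edges that have an endpoint within distance $1$ of $X$. Now every full node has at most $y+1$ red edges. The following notions refer to this coloring. A \emph{taker} is a full node $v$ with positive deficit $\delta(v)=y-\dred(v)$. All takers are within distance $2$ of $X$. A \emph{donor} of $v$ is a neighbor $u$ such that $\{u,v\}$ is blue and either $u$ is not full or $\dred(u)\le y$.

We claim that each taker $v$ has at least $\delta(v)+\Delta/4$ donors. If $v\in X$, then all its $\Delta$ neighbors are donors, and $\delta(v)=y$. If $v\notin X$, then $v$ was satisfied. It therefore had at least $\Delta-(y+1)-\Delta/10\ge\Delta/4$ blue edges to nodes of red degree at most $y$, and these nodes are donors. In addition, $v$ has lost at least $\delta(v)$ red edges. The other endpoint of such an edge is not full, or lies in $X$, or had at most $y+1$ red edges and lost one. In each case it is a further donor, which proves the claim.

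We now proceed in steps. A donor of $v$ is \emph{private} if it is not a donor of any other unfinished taker. In each step, every unfinished taker $v$ with at least $\delta(v)$ private donors colors the edges to $\delta(v)$ of them red and finishes.

No node is used as a donor twice, since it can be used only when a single one of its takers is unfinished. Thus a taker reaches red degree $y$ through its own choices and gains at most one more edge as a donor. Any other full node gains at most one edge, and only if its red degree was $y$. So the final coloring is valid.

For the running time, consider the bipartite graph that joins each taker to its donors, with two copies of any node that has both roles. It is a subgraph of the bipartite double cover of $T$, and hence a forest. Fix one of its components. Two takers with a common donor are at distance $2$ in $T$, so all takers of the component lie within distance $2$ of a single component of $T^6[X]$. There are therefore at most $m(\Delta^2+1)$ of them.

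At the start of a step, let $U$ be the set of unfinished takers in the component, and let $W$ be the set of donors shared by at least two of them. The number of edges between $U$ and $W$ is at least $2|W|$ and at most $|U|+|W|$. It is therefore at most $2|U|$. A taker that does not finish in this step has more than $\Delta/4$ donors in $W$. So at most $8|U|/\Delta$ takers remain, and all have finished after $O(1+\log_\Delta m)$ steps.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:trees}}]
For $\Delta<\Delta_0$, the bound is $O(\log\log n)$ and follows from \cite{BKP25}. Let $\Delta\ge\Delta_0$. Applying Lemma~\ref{lem:repair} to the all-blue coloring with $m=n$ gives the bound $O(\log_\Delta n)$.

For the other bound, first run the algorithm of Lemma~\ref{lem:main}. Whether a node is bad depends only on the random bits within some distance $t=O(1+\log^*\Delta-\log^*y)$. We use the standard shattering argument \cite{BEPS16}. From a component of $T^6[X]$ with more than $s\Delta^{2t+1}$ nodes, one can greedily select $s$ bad nodes that have pairwise distances greater than $2t$ and are connected in $T^{2t+6}$. There are at most $n(e\Delta^{2t+7})^s$ such node sets, and the nodes of each set are bad independently. So the probability that such a component exists is at most
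\[
n\big(e\Delta^{2t+7}\exp(-\Delta^\gamma)\big)^s\le n2^{-s}.
\]
With high probability, Lemma~\ref{lem:repair} thus applies with $m=O(\Delta^{2t+1}\log n)$. The total number of rounds is $O(t+\log_\Delta\log n)=O(\Topt)$.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} through a relaxation of $\Pi_\Delta(y)$ on the infinite $\Delta$-regular tree. Each node has an independent \emph{label}, which consists of random bits, a uniformly random ID in $\{1,\dots,n^3\}$, and a uniformly random numbering of its incident edges. Let $B_t(v)$ denote the labels within distance $t$ of $v$. Put $b=y+1$, so that $2\le b\le(\Delta+1)/2$.

An \emph{offer scheme of radius $t$} assigns to every node $u$ a set $A(u)$ of at most $b$ neighbors. This set is a function of $B_t(u)$, and the function is the same at all nodes. The \emph{error} of the scheme is the probability that a given node $v$ lies in none of the sets $A(u)$.

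The label distribution is invariant under the automorphisms of the tree, which act transitively on ordered pairs of adjacent nodes. So for any quantity $F(u,v)$ that is defined by the same rule at all such pairs,
\begin{equation}\label{eq:transport}
\E\sum_{u\sim v}F(u,v)=\E\sum_{u\sim v}F(v,u).
\end{equation}
Moreover, for $t\ge1$, the balls of radius $t$ around two distinct neighbors of $v$ intersect in the ball of radius $t-1$ around $v$. Hence, given $B_{t-1}(v)$, the views $B_t(u)$ for $u\sim v$ are independent.

\begin{lemma}\label{lem:elimination}
Suppose that there is an offer scheme of radius $t\ge2$ and error $\eps$. Then there is a number $\delta\in[0,1]$ with
\begin{equation}\label{eq:delta}
\delta\le\eps^{1/\Delta}\qquad\text{and}\qquad\delta\le\frac{b+1}L+\eps L^{2L}\quad\text{for all }L\ge2,
\end{equation}
and there is an offer scheme of radius $t-2$ and error at most $6b\,\delta^{1/(b+1)}$.
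\end{lemma}
\begin{proof}
We remove one round at a time.

\subparagraph{Predicting an Offer.}
For $u\sim v$, let $q_u=\Pr(v\in A(u)\mid B_{t-1}(v))$. Conditional independence gives $\E\prod_u(1-q_u)=\eps$, and \eqref{eq:transport} gives $\E\sum_uq_u\le b$. Let $\pi(v)$ be a neighbor $u$ that maximizes $q_u$, with ties broken by the edge numbering of $v$. This is a function of $B_{t-1}(v)$. Define
\[
\delta=\Pr\big(v\notin A(\pi(v))\big)=\E\big[1-\max_uq_u\big].
\]
Since $(1-\max_uq_u)^\Delta\le\prod_u(1-q_u)$, Jensen's inequality gives $\delta\le\eps^{1/\Delta}$.

For the second bound, concavity of $\ln(1-q)$ shows that $1-q\ge L^{-q/(1-1/L)}\ge L^{-2q}$ for $0\le q\le1-1/L$. So if $\max_uq_u\le1-1/L$, then either $\sum_uq_u>L$ or $\prod_u(1-q_u)\ge L^{-2L}$. By Markov's inequality, these two events have probabilities at most $b/L$ and $\eps L^{2L}$. Hence $\delta\le1/L+b/L+\eps L^{2L}$.

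\subparagraph{Predicting the Predictions.}
Fix a node $u$. Let $w_1\ge w_2\ge\dots\ge w_\Delta$ be the probabilities $\Pr(\pi(v)=u\mid B_{t-2}(u))$ for $v\sim u$, with ties broken by the edge numbering of $u$. Let $A'(u)$ consist of the first $b$ neighbors in this order. This defines an offer scheme of radius $t-2$. Put $m=\sum_{i>b}w_i$. By \eqref{eq:transport}, the error of the new scheme is at most $\Pr(v\notin A'(\pi(v)))=\E m$.

Let $S$ be the number of neighbors $v$ with $\pi(v)=u$, and let $h=\E[\max\{S-b,0\}\mid B_{t-2}(u)]$. At least $S-b$ of these neighbors lie outside $A(u)$. So $\E h\le\delta$, again by \eqref{eq:transport}. Given $B_{t-2}(u)$, the variable $S$ is a sum of independent indicators with means $w_i$. We claim that
\begin{equation}\label{eq:tail}
m\le2h+3(b+1)h^{1/(b+1)}.
\end{equation}
If $m\ge2b$, then $h\ge m-b\ge m/2$, and \eqref{eq:tail} holds. Otherwise, group the indices by their residue modulo $b+1$. As the $w_i$ are sorted, the sum over each group is at least $w_{b+1}+w_{2(b+1)}+\dots\ge m/(b+1)$. If each group contains a successful indicator, then $S\ge b+1$. Using $1-e^{-x}\ge x/3$ for $x\in[0,2]$, we get
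\[
h\ge\big(1-e^{-m/(b+1)}\big)^{b+1}\ge\Big(\frac m{3(b+1)}\Big)^{b+1},
\]
which proves \eqref{eq:tail}. By Jensen's inequality, $\E m\le2\delta+3(b+1)\delta^{1/(b+1)}\le6b\,\delta^{1/(b+1)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lower}}]
Consider an algorithm with $t\ge1$ rounds. If $t>\log_\Delta n-3$, we are done. Otherwise, a ball of radius $t+2$ in the $\Delta$-regular tree has at most $n$ nodes. Extend it to an $n$-node tree by attaching a path to a leaf. Random IDs are distinct with probability at least $1-1/n$, so with random labels the algorithm succeeds on this tree with probability at least $1-2/n$.

Let $A(u)$ be the set of neighbors to which $u$ outputs a red edge. Let $A(u)$ be empty if there are more than $b$ of them or if $u$ sees a repeated ID. The center of the ball and its neighbors are full, and their views are distributed as in the infinite tree. Since $y\ge1$, this gives an offer scheme of radius $t$ and error $\eps_0\le2/n$.

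Round $t$ up to an even number $2r$ and apply Lemma~\ref{lem:elimination} $r$ times. Let $\eps_1,\dots,\eps_r$ be the errors of the resulting schemes. In the last scheme, which has radius $0$, the neighbors of $v$ select $v$ independently, each with probability at most $b/\Delta\le2/3$. Therefore
\begin{equation}\label{eq:base}
\eps_r\ge(1-b/\Delta)^\Delta\ge6^{-b}.
\end{equation}
In particular, all $\eps_i$ and all the numbers $\delta$ are positive.

Since $b+1\le\Delta$, the first bound in \eqref{eq:delta} gives
\[
\ln(1/\eps_i)\le\Delta^2\big(\ln(1/\eps_{i+1})+\ln(6\Delta)\big).
\]
With \eqref{eq:base}, we get $\ln(n/2)\le\Delta^{O(r)}$, and so $t=\Omega(\log_\Delta\log n)$.

In the second bound of \eqref{eq:delta}, take $L=2(b+1)/\delta$. Then $\eps_i\ge(\delta/2)L^{-2L}\ge L^{-3L}$. Also, $L\le2(b+1)(6b/\eps_{i+1})^{b+1}$. Hence
\[
\log^*\max\{b,1/\eps_i\}\le\log^*\max\{b,1/\eps_{i+1}\}+O(1).
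\]
With \eqref{eq:base}, we get $\log^*n\le\log^*y+O(r)$, and so $t=\Omega(\log^*n-\log^*y)$. Together with $t\ge1$, the two bounds give $t=\Omega(\Topt)$.
\end{proof}

\section{Conclusions}

We determined the randomized complexity of $\Pi_\Delta(y)$ on trees as a function of all three parameters. For $\log^Cn\le\Delta\le n^{1/\log^*n}$, general simple graphs are no harder than trees. Once $\Delta\ge\log^Cn$, the bound $\widetilde O(\Delta)\cdot\log\log n$ of \cite{BKP25} drops to $O(\log^*n)$ for every $y$, and to a constant unless $y$ is extremely close to $0$ or $\Delta$.

The main open question is whether $O(\Topt)$ rounds suffice on general simple graphs of every degree. This holds for $\Delta=O(1)$ by \cite{BKP25} and for $\Delta\ge\log^Cn$ by Theorem~\ref{thm:general}. In between, Lemma~\ref{lem:main} still confines the failures to small components, but our repair procedure relies on the absence of cycles. It would also be interesting to know whether Theorem~\ref{thm:balanced} extends to all nodes of degree at least $\poly\log n$, however large $\Delta$ is.

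\end{document}
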